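# A short proof of the deep quench optimality conditions for a nonstandard nonlocal phase field system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colli, Gilardi and Sprekels derived first-order optimality conditions for a nonlocal phase field system with double obstacle potential. We give a short, self-contained proof under weaker assumptions. An explicit barrier replaces their chain of a priori estimates. One duality identity then gives well-posedness, convergence of the approximation and the derivative of the cost.

## 1. The theorem

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain. Put $Q=\Omega\times(0,T)$, $H=L^2(\Omega)$, $V=H^1(\Omega)$, $W=\{w\in H^2(\Omega):\partial_{\mathbf n}w=0\}$, and
$$X=H^1(0,T;H)\cap L^2(0,T;W),\qquad Y=\{z\in H^1(0,T;H):z(0)=0\}.$$
We write $\|\cdot\|$ for the norm of $L^2(Q)$ and $\|\cdot\|_{r,t}$ for that of $L^r(0,t;H)$. Unmarked integrals are over $Q$.

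Let $h(r)=r\ln r+(1-r)\ln(1-r)$ and fix $\varepsilon_0>0$. For $0\le\varepsilon\le\varepsilon_0$, let $\Psi_\varepsilon=\varepsilon h$ on $[0,1]$ and $\Psi_\varepsilon=+\infty$ elsewhere. Then $\partial\Psi_0=\partial I_{[0,1]}$ is the double obstacle graph. For $\varepsilon>0$, $\partial\Psi_\varepsilon=\varepsilon h'$ is its *deep quench* approximation. With $f[\rho]=F'(\rho)+\mathcal B[\rho]$, the state system is
$$(1+2g(\rho))\mu_t+g'(\rho)\rho_t\,\mu-\Delta\mu=u,\qquad \mu(0)=\mu_0,\tag{1}$$
$$\rho_t+\xi+f[\rho]=\mu g'(\rho),\qquad \xi\in\partial\Psi_\varepsilon(\rho),\qquad\rho(0)=\rho_0.\tag{2}$$
A *solution* has $0\le\mu\in X\cap L^\infty(Q)$, $\rho\in H^1(0,T;H)$ and $\xi\in L^2(Q)$. The cost of a control $u\in\mathcal U_{\rm ad}$ is
$$j_\varepsilon(u)=\tfrac{\beta_1}2\|\rho-\rho_Q\|^2+\tfrac{\beta_2}2\|\mu-\mu_Q\|^2+\tfrac{\beta_3}2\|u\|^2,$$
where $\beta_i\ge0$ and $\rho_Q,\mu_Q\in L^2(Q)$. We assume:

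* **(H1)** $F,g\in C^2[0,1]$, $g\ge0$ and $g''\le0$.
* **(H2)** $0\le\mu_0\in V\cap L^\infty(\Omega)$, and $\rho_0$ is measurable with values in a compact subset of $(0,1)$.
* **(H3)** $\mathcal B:L^2(Q)\to L^2(Q)$ is continuously Fréchet differentiable, $\|\mathcal B[v]-\mathcal B[w]\|_{2,t}\le C\|v-w\|_{2,t}$ for all $t$, and $|\mathcal B[v]|\le C$ whenever $0\le v\le1$.
* **(H4)** $\mathcal U_{\rm ad}\subset L^2(Q)$ is nonempty, closed and convex, and its elements satisfy $0\le u\le U$ for a constant $U$.

One side assertion also uses:

* **(H5)** $\rho_0\in V$, and $\|\nabla\mathcal B[v]\|_{2,t}\le C(1+\|v\|_{L^2(0,t;V)})$ for all $v\in L^2(0,T;V)$ and all $t$.

Put $\{\mu,p\}=\mu_tp-\mu p_t$. For a given state $(\mu,\rho)$, define
$$Pp=-(1+2g(\rho))p_t-g'(\rho)\rho_t\,p-\Delta p,$$
$$R(p,q)=\beta_1(\rho-\rho_Q)+(\mu g''(\rho)-F''(\rho))q-D\mathcal B[\rho]^*q-g'(\rho)\{\mu,p\}.$$
For $\varepsilon>0$, the adjoint system for $(p,q)\in X\times W^{1,1}(0,T;H)$ is
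$$Pp=g'(\rho)q+\beta_2(\mu-\mu_Q),\qquad p(T)=0,\tag{3}$$
$$-q_t+\lambda=R(p,q),\qquad\lambda=\varepsilon h''(\rho)q,\qquad q(T)=0.\tag{4}$$

**Theorem.** *Assume (H1)–(H4).*

**(a)** *For all $\varepsilon\in[0,\varepsilon_0]$ and $u\in\mathcal U_{\rm ad}$, system (1)–(2) has a unique solution. So does (3)–(4) if $\varepsilon>0$. Each $j_\varepsilon$ has a minimizer in $\mathcal U_{\rm ad}$.*

**(b)** *Let $\bar u$ be any minimizer of $j_0$, with state $(\bar\mu,\bar\rho,\bar\xi)$, and let $\varepsilon_n\in(0,\varepsilon_0]$ tend to $0$. The adapted cost $j_{\varepsilon_n}(u)+\frac12\|u-\bar u\|^2$ has a minimizer $u_n\in\mathcal U_{\rm ad}$. For any choice of these minimizers, $\|u_n-\bar u\|\le C\varepsilon_n^{1/4}$, the minimal values tend to $j_0(\bar u)$, and the states satisfy*
$$\mu_n\rightharpoonup\bar\mu\ \text{ in }X,\qquad(\mu_n,\rho_n)\to(\bar\mu,\bar\rho)\ \text{ in }C([0,T];L^r(\Omega))^2\quad(r<\infty),$$
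$$(\mu_n,\rho_n,\partial_t\rho_n,\xi_n)\overset{*}{\rightharpoonup}(\bar\mu,\bar\rho,\bar\rho_t,\bar\xi)\ \text{ in }L^\infty(Q)^4.$$
*Under (H5), also $\rho_n\overset{*}{\rightharpoonup}\bar\rho$ in $L^\infty(0,T;V)$.*

**(c)** *Let $(p_n,q_n,\lambda_n)$ be the adjoint variables for $(\varepsilon_n,u_n)$. Every subsequence has a further subsequence along which*
$$p_n\rightharpoonup p\ \text{ in }X\subset C([0,T];V),\qquad q_n\overset{*}{\rightharpoonup}q\ \text{ in }L^\infty(0,T;H),\qquad\lambda_n\rightharpoonup\lambda\ \text{ in }Y'.$$
*With coefficients taken at $(\bar\mu,\bar\rho)$, the limit satisfies (3) and*
$$\langle\lambda,z\rangle+\int qz_t=\int R(p,q)\,z\qquad\forall z\in Y,\tag{5}$$
$$\int(p+\beta_3\bar u)(v-\bar u)\ge0\qquad\forall v\in\mathcal U_{\rm ad}.\tag{6}$$
*Moreover, $\int\lambda_nq_n\ge0$, and $\int\lambda_n\rho_n(1-\rho_n)\phi\to0$ for all $\phi\in L^2(Q)$.*

**(d)** *$\langle\lambda,\bar\rho(1-\bar\rho)\phi\rangle=0$ for all $\phi\in C^1(\overline Q)$ with $\phi(\cdot,0)=0$.*

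### Previous work

Part (c), with the existence of the sequences in (b), is the main theorem of Colli, Gilardi and Sprekels [1, Theorem 4.2]. Take $\varepsilon=\varphi(\alpha)$ in their notation.

Their assumptions (A1)–(A5) imply (H1)–(H5). In particular, their bound on $D\mathcal B$ gives the Lipschitz bound in (H3), and their control set is weakly compact in $H^1(0,T;H)$, hence closed in $L^2(Q)$. Their states have $\Delta\mu\in L^2(Q)$ by (1). Thus their states and adjoint states lie in our uniqueness classes and coincide with ours.

The proof in [1] imports well-posedness for $\varepsilon=0$ from [2]. From [3] it imports the theory for $\varepsilon>0$: higher regularity, solvability of the adjoint system, and optimality conditions based on the linearized system. It then uses:

* a seven-step bootstrap for the states, ending with the level-set argument of [4];
* a compactness and monotonicity argument to identify the limit state;
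* a four-step estimate of the adjoint states, and a density argument.

I know of no other proof. Later papers on related models, such as [6, 7, 8], also start from a separately developed logarithmic theory.

### What is new

The contribution is the proof, which uses no result of [1]–[8].

1. The pointwise inequality (12) yields a supersolution $Me^{Ct}$ for $\mu$. This replaces the bootstrap and the level-set argument.
2. The identity (14) gives existence, uniqueness, the limit $\varepsilon\to0$ and the derivative of $j_\varepsilon$. No linearized system or higher regularity is needed.
3. Estimating $\{\mu,p\}$ in $L^1(0,T;H)$ gives existence and uniform bounds for the adjoint states in one step.

There are three by-products. We bound $\rho_t$ and $\xi$ uniformly in $L^\infty(Q)$ rather than $L^6(Q)$. We obtain the rate in (b). Finally, (d) is a weak form of the concentration of $\lambda$ on the contact set, which was left unproved in [1].

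Several devices are borrowed. The adapted cost and the sign test for the multiplier go back to Barbu [9]. The deep quench method in optimal control comes from [5], and deep quench error estimates for other models appear in [7, 8]. The weighted norm below is Bielecki's. The shift by $L$ in (13) is the usual one from the method of sub- and supersolutions.

## 2. Standard tools

Constants $C$ depend only on the data, and not on $\varepsilon$, $u$ or $t$.

**(A) Linear parabolic equations.** *Let $a,c$ be measurable with $1\le a\le C$ and $|c|\le C$. For $b\in L^2(Q)$ and $y_0\in V$, the problem*
$$ay_t-\Delta y+cy=b,\qquad y(0)=y_0$$
*has a unique solution $y\in X$, and $\|y\|_X\le C(\|y_0\|_V+\|b\|)$. The solution up to time $t$ depends only on $y_0$ and on $b$ up to time $t$. If $a_t$ is bounded and $b,y_0\ge0$, then $y\ge0$.*

For the estimate on any $(0,t)$, add $y$ to both sides, test with $y_t$, and use Gronwall's lemma and elliptic regularity. Existence follows from the heat equation by the method of continuity. For positivity, test with $-y^-$.

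**(B) Monotone inclusions** [10, Theorem 3.6]. *For $w\in L^2(Q)$ there is a unique $\rho\in H^1(0,T;H)$ with $\xi:=w-\rho_t\in\partial\Psi_\varepsilon(\rho)$ a.e. and $\rho(0)=\rho_0$.*

When comparing two sets of data, we mark the second with a tilde and write $\delta\rho=\tilde\rho-\rho$, $\delta h=h(\tilde\rho)-h(\rho)$, and so on. Adding the two subgradient inequalities gives $\delta\xi\,\delta\rho\ge\delta\varepsilon\,\delta h\ge-|\delta\varepsilon|$. Testing the difference of the equations with $\delta\rho$ therefore gives
$$\|\delta\rho\|_{\infty,t}\le C\big(|\delta\varepsilon|^{1/2}+\|\delta w\|_{1,t}\big).\tag{7}$$

**(C) A Volterra principle.** *Let $1\le r<s\le\infty$.*

1. *A self-map $\Phi$ of a nonempty closed subset of $L^s(0,T;H)$ with $\|\Phi y-\Phi z\|_{s,t}\le C_0\|y-z\|_{r,t}$ for all $t$ is a contraction in an equivalent norm.*
2. *If $z\in L^s(0,T;H)$ satisfies $\|z\|_{s,t}\le A(t)+C_0\|z\|_{r,t}$ for all $t$, with $A$ nondecreasing, then $\|z\|_{s,t}\le CA(t)$.*

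Indeed, let $\theta=1/r-1/s$ and $N(z)=\sup_te^{-\gamma t}\|z\|_{s,t}$. Split $(0,t)$ at $(t-\tau)^+$ and use Hölder's inequality. Choosing first $\tau$ small and then $\gamma$ large, we get
$$C_0\|z\|_{r,t}\le C_0(T^\theta e^{-\gamma\tau}+\tau^\theta)e^{\gamma t}N(z)\le\tfrac12e^{\gamma t}N(z).$$
This proves the first claim. Applied on each initial interval, it proves the second.

**(D) Compactness.** The space $X$ embeds continuously in $C([0,T];V)$. Since $V\subset H$ and $W\subset L^\infty(\Omega)$ are compact, $X$ embeds compactly in $C([0,T];H)$ and in $L^2(0,T;L^\infty(\Omega))$ [11, Corollary 4]. In particular,
$$\|\{\mu,p\}\|_{1,T}\le C\|\mu\|_X\|p\|_X.\tag{8}$$
We also use dominated convergence in the following form. If $b_n$ is bounded in $L^\infty(Q)$ and tends to $0$ in measure, then $b_nz\to0$ in $L^r(0,T;H)$ for each $z$ in that space, $r=1,2$.

## 3. The state system

**Proposition 1.** *For $\varepsilon\in[0,\varepsilon_0]$ and $u\in\mathcal U_{\rm ad}$, system (1)–(2) has a unique solution. It satisfies $\|\mu\|_X\le C$ and $\mu+|\rho_t|+|\xi|\le C$ a.e. Under (H5), also $\|\rho\|_{L^\infty(0,T;V)}\le C$. For two sets of data,*
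$$\|\delta\mu\|+\|\delta\rho\|_{\infty,T}\le C\big(\|\delta u\|_{X'}+|\delta\varepsilon|^{1/2}\big).\tag{9}$$

*Proof.* Let $G=\max|g'|$. Choose $K$ such that $\varepsilon_0|h'(\rho_0)|\le K$, and $|f[\rho]|\le K$ whenever $0\le\rho\le1$. Choose $M\ge\max(U,\|\mu_0\|_{L^\infty(\Omega)})$, and put
$$m(t)=Me^{(1+2KG)t},\qquad L=G^2m(T),\qquad\mathcal D=\{\hat\mu\in L^2(Q):0\le\hat\mu\le m\}.$$
We construct $\mu$ as a fixed point in $\mathcal D$.

**Step 1: the order parameter.** Given $\hat\mu\in\mathcal D$, we solve (2) with $\hat\mu$ in place of $\mu$. For $0\le\hat\rho\le1$, apply (B) to $w=\hat\mu g'(\hat\rho)-f[\hat\rho]$. We have
$$\|\delta w\|_{1,t}\le C(\|\delta\hat\mu\|_{1,t}+\|\delta\hat\rho\|_{2,t}).$$
By (7) and (C) with $(r,s)=(2,\infty)$, the resulting map of $\hat\rho$ has a unique fixed point $\rho$, and
$$\|\delta\rho\|_{\infty,t}\le C\big(|\delta\varepsilon|^{1/2}+\|\delta\hat\mu\|_{1,t}\big).\tag{10}$$

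**Step 2: a pointwise inequality.** With $r^\pm=\max(\pm r,0)$, we claim that
$$-K-m\,g'(\rho)^-\le\xi\le K+m\,g'(\rho)^+\quad\text{a.e. in }Q.\tag{11}$$

Let $\varepsilon=0$. Where $0<\rho<1$, we have $\xi=0$. Almost everywhere else $\rho_t=0$, so $\xi=\hat\mu g'(\rho)-f[\rho]$. In both cases (11) holds.

Let $\varepsilon>0$, and fix $t_0$ and a point $x$ outside a null set. Since $g$ is concave,
$$\Theta(r)=\varepsilon h'(r)-m(t_0)g'(r)^+-K$$
increases strictly from $-\infty$ to $+\infty$ on $(0,1)$. Let $r^*$ be its zero. Then $\rho_0(x)\le r^*$ by the choice of $K$. For $t\le t_0$ the equation gives $\rho_t\le-\Theta(\rho)$, which is negative where $\rho>r^*$. Hence $\rho(x,t_0)\le r^*$, which is the upper bound in (11). The lower bound is symmetric, using the increasing function $\varepsilon h'(r)+m(t_0)g'(r)^-+K$.

By (11), $\xi$ and $\rho_t$ are uniformly bounded, and $g'(\rho)\xi\le mg'(\rho)^2+KG$. Multiplying the equation for $\rho$ by $g'(\rho)$, we obtain
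$$g'(\rho)\rho_t\ge-G^2(m-\hat\mu)-2KG.\tag{12}$$

**Step 3: the barrier.** Put $a=1+2g(\rho)$. Using (A), define $\Phi\hat\mu=\mu$ by
$$\mathcal L\mu:=a\mu_t-\Delta\mu+(g'(\rho)\rho_t+L)\mu=u+L\hat\mu,\qquad\mu(0)=\mu_0.\tag{13}$$
Then $\mu\ge0$ and $\|\mu\|_X\le C$. By (12),
$$\begin{aligned}\mathcal L(m-\mu)&=am'+mg'(\rho)\rho_t+L(m-\hat\mu)-u\\&\ge(m'-2KGm-U)+(L-G^2m)(m-\hat\mu)\ge0.\end{aligned}$$
So $\mu\le m$ by (A), and $\Phi$ maps $\mathcal D$ into itself. Its fixed points correspond exactly to the solutions of (1)–(2) with $\mu\le m$.

**Step 4: duality.** Take two sets of data $(\varepsilon,u,\hat\mu)$. Subtracting the equations (13) gives
$$a\,\delta\mu_t+g'(\rho)\rho_t\,\delta\mu-\Delta\delta\mu+2\tilde\mu_t\,\delta g+\tilde\mu\,(\delta g)_t=\delta u+L(\delta\hat\mu-\delta\mu).$$
Multiply by any $p\in X$ with $p(T)=0$ and integrate by parts. Since $\delta\mu$ and $\delta g$ vanish at time $0$,
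$$\int\delta\mu\,Pp+\int\delta g\,\{\tilde\mu,p\}=\int\big(\delta u+L(\delta\hat\mu-\delta\mu)\big)p.\tag{14}$$
By (A) with time reversed, we may choose $p$ with $Pp+Lp=\mathbf 1_{(0,t)}\delta\mu$. This $p$ vanishes after time $t$, and $\|p\|_X\le C\|\delta\mu\|_{2,t}$. Hence (14), (8) and (10) give
$$\begin{aligned}\|\delta\mu\|_{2,t}&\le C\big(\|\delta u\|_{X'}+\|\delta\hat\mu\|_{1,t}+\|\delta\rho\|_{\infty,t}\big)\\&\le C\big(\|\delta u\|_{X'}+|\delta\varepsilon|^{1/2}+\|\delta\hat\mu\|_{1,t}\big).\end{aligned}$$
Now apply (C) with $(r,s)=(1,2)$. Its first part gives a unique fixed point in $\mathcal D$. Its second part, with $\hat\mu=\mu$ and (10), gives (9). Since $M$ may be enlarged, any two solutions lie in a common $\mathcal D$, so uniqueness holds among all solutions.

**The side assertion under (H5).** In (B), monotonicity gives, for a.e. $x,y\in\Omega$,
$$|\rho(x,t)-\rho(y,t)|\le|\rho_0(x)-\rho_0(y)|+\int_0^t|w(x,s)-w(y,s)|\,ds.$$
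Difference quotients then give $\|\partial_i\rho(t)\|_H\le\|\partial_i\rho_0\|_H+\|\partial_iw\|_{1,t}$ for $w\in L^2(0,T;V)$. Thus the Picard iterates of Step 1, with $\hat\mu=\mu$ and $\rho^0=\rho_0$, satisfy
$$\|\nabla\rho^{k+1}(t)\|_H^2\le C_1\big(1+\|\nabla\rho^k\|_{2,t}^2\big)$$
for some uniform $C_1\ge\|\nabla\rho_0\|_H^2$. By induction, $\|\nabla\rho^k(t)\|_H^2\le C_1e^{C_1t}$. This bound passes to the limit $\rho$. ∎

## 4. The adjoint system

Put $\|z\|_Z=\big\|\operatorname{ess\,sup}_t|z(\cdot,t)|\big\|_H$. Integrating $(z^2)_t=2zz_t$ gives
$$\|z\|_Z^2\le2\|z\|\,\|z_t\|\qquad(z\in Y).\tag{15}$$

**Proposition 2.** *For $\varepsilon\in(0,\varepsilon_0]$ and $u\in\mathcal U_{\rm ad}$, system (3)–(4) has a unique solution, and*
$$\|p\|_X+\|q\|_{\infty,T}\le C,\qquad\int|\lambda z|\le C\|z\|_Z\quad(z\in Y).\tag{16}$$
*For every $v\in\mathcal U_{\rm ad}$,*
$$\lim_{\sigma\downarrow0}\frac{j_\varepsilon(u+\sigma(v-u))-j_\varepsilon(u)}\sigma=\int(p+\beta_3u)(v-u).\tag{17}$$

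*Proof.* Since $|\varepsilon h'(\rho)|\le C$, the values of $\rho$ lie in a compact subinterval of $(0,1)$ that depends on $\varepsilon$ but not on $u$. In particular, $h''(\rho)$ is bounded.

By (H3), $\|D\mathcal B[\rho]w\|_{2,t}\le C\|w\|_{2,t}$. So $D\mathcal B[\rho]$ preserves the subspace of functions vanishing before time $t$. By duality,
$$\|D\mathcal B[\rho]^*q\|_{L^2(t,T;H)}\le C\|q\|_{L^2(t,T;H)}.$$

**Solvability and bounds.** Given $\hat q\in L^\infty(0,T;H)$, solve (3) with $\hat q$ in place of $q$. By (A), with the source cut off to $(t,T)$, and by (8),
$$\|R(p,\hat q)\|_{L^1(t,T;H)}\le C\big(1+\|\hat q\|_{L^2(t,T;H)}\big).$$
Next solve the linear ordinary differential equation (4) with right-hand side $R(p,\hat q)$. Since $h''>0$, multiplication by $\operatorname{sign}q$ gives
$$|q(x,t)|+\int_t^T|\lambda(x,s)|\,ds\le\int_t^T|R(p,\hat q)(x,s)|\,ds.\tag{18}$$
Taking norms in $H$, we get
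$$\|q\|_{L^\infty(t,T;H)}\le C\big(1+\|\hat q\|_{L^2(t,T;H)}\big).$$
The map $\hat q\mapsto q$ is affine, and differences satisfy the same estimate without the $1$. By (C) with time reversed, it has a unique fixed point, and $\|q\|_{\infty,T}\le C$. The rest of (16) follows from (A) and from (18) at $t=0$.

**The derivative.** Keep $\varepsilon$ fixed, take $\delta u=\sigma(v-u)$, and let $\sigma\downarrow0$. By (9),
$$\|\delta\mu\|+\|\delta\rho\|_{\infty,T}=O(\sigma).$$
Since $h'$ is Lipschitz on the compact interval above, (2) gives $\|\delta\rho_t\|\to0$. The right-hand side of
$$(1+2g(\tilde\rho))\,\delta\mu_t-\Delta\delta\mu=\delta u-\delta\big(\mu g'(\rho)\rho_t\big)-2\mu_t\,\delta g$$
therefore tends to $0$ in $L^2(Q)$, the last term by dominated convergence. By (A), $\delta\mu\to0$ in $X$. By (8), $\{\tilde\mu,p\}\to\{\mu,p\}$ in $L^1(0,T;H)$.

Test the difference of the equations (2) with $q$. Add (14), in which now $\delta\hat\mu=\delta\mu$, and use (3). This gives
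$$\int p\,\delta u=\int\beta_2(\mu-\mu_Q)\delta\mu+\int\Big(\delta g\,\{\tilde\mu,p\}-q_t\,\delta\rho+\big(\varepsilon\,\delta h'+\delta F'-\tilde\mu\,\delta g'+\delta\mathcal B\big)q\Big).$$
For each $k\in\{g,g',F',h'\}$ we have $\delta k=(k'(\rho)+b_\sigma)\delta\rho$, where $b_\sigma$ is bounded uniformly in $\sigma$ and tends to $0$ in measure. Also, $\|\delta\mathcal B-D\mathcal B[\rho]\delta\rho\|=o(\sigma)$. By (4) and (D), the last integral equals
$$\int\big(\beta_1(\rho-\rho_Q)+e_\sigma\big)\delta\rho+o(\sigma),\qquad\text{with }\|e_\sigma\|_{1,T}\to0.$$
Since $\|\delta\rho\|_{\infty,T}=O(\sigma)$, we conclude that
$$\int p\,\delta u=\int\beta_1(\rho-\rho_Q)\delta\rho+\int\beta_2(\mu-\mu_Q)\delta\mu+o(\sigma).$$
Expanding the squares in $j_\varepsilon$ gives (17). ∎

## 5. Proof of the theorem

**Parts (a) and (b).** Unique solvability is contained in the two propositions. The embedding $X\subset L^2(Q)$ is compact, hence so is $L^2(Q)\subset X'$. By (9), weakly convergent controls have strongly convergent states. Thus $j_\varepsilon$ and the adapted costs are weakly sequentially lower semicontinuous, and they attain their minima on the weakly compact set $\mathcal U_{\rm ad}$.

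Estimate (9) also gives $|j_\varepsilon-j_0|\le C\sqrt\varepsilon$ on $\mathcal U_{\rm ad}$. By the minimality of $u_n$ and of $\bar u$,
$$\tfrac12\|u_n-\bar u\|^2\le j_{\varepsilon_n}(\bar u)-j_{\varepsilon_n}(u_n)\le j_0(\bar u)-j_0(u_n)+C\sqrt{\varepsilon_n}\le C\sqrt{\varepsilon_n}.$$
By (9) again, $\mu_n\to\bar\mu$ in $L^2(Q)$ and $\rho_n\to\bar\rho$ in $C([0,T];H)$. So the minimal values converge. The remaining convergences follow from the uniform bounds of Proposition 1, from (D), and, for $\xi_n$, from equation (2).

**Part (c).** By (15) and (16), $(p_n,q_n,\lambda_n)$ is bounded in $X\times L^\infty(0,T;H)\times Y'$. This gives the subsequences. By (D), $p_n\to p$ and $\mu_n\to\bar\mu$ strongly in $C([0,T];H)\cap L^2(0,T;L^\infty(\Omega))$. In particular, $p(T)=0$.

By (17) and the minimality of $u_n$,
$$\int(p_n+\beta_3u_n+u_n-\bar u)(v-u_n)\ge0\qquad\forall v\in\mathcal U_{\rm ad}.$$
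The limit of this inequality is (6).

Now test (3) and (4) with $z\in Y\subset C([0,T];H)$, moving the time derivative in (4) onto $z$. By (D), for every $k\in C[0,1]$ the three products
$$k(\rho_n)z,\qquad k(\rho_n)\mu_nz,\qquad k(\rho_n)p_nz$$
converge strongly in $L^2(Q)$ to $k(\bar\rho)z$, $k(\bar\rho)\bar\mu z$ and $k(\bar\rho)pz$. By (H3), $D\mathcal B[\rho_n]z\to D\mathcal B[\bar\rho]z$ strongly as well.

The term $\int\lambda_nz$ tends to $\langle\lambda,z\rangle$. Every other nonlinear term pairs one of the strongly convergent sequences above with $q_n$, $\partial_tp_n$, $\partial_t\mu_n$ or $\partial_t\rho_n$, each of which converges weakly in $L^2(Q)$. So we may pass to the limit, and we obtain (3) and (5).

Finally, $h''(r)=1/(r(1-r))$ gives
$$\lambda_nq_n=\varepsilon_nh''(\rho_n)q_n^2\ge0,\qquad\lambda_n\rho_n(1-\rho_n)=\varepsilon_nq_n\to0\ \text{ in }L^2(Q).$$

**Part (d).** The functions $z_n=\rho_n(1-\rho_n)\phi$ are bounded in $Y$ and tend to $z=\bar\rho(1-\bar\rho)\phi\in Y$ in $L^2(Q)$. By (15), $\|z_n-z\|_Z\to0$. Hence, by (16) and part (c),
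$$\langle\lambda,z\rangle=\lim\int\lambda_nz=\lim\int\lambda_nz_n=0.\qquad∎$$
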